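\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\B}{\mathbf{B}}

\begin{document}
\title{A short proof of Hattori's theorem on the tangent cones at infinity of Ricci-flat manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hattori showed that the uniqueness theorem of Colding and Minicozzi for tangent cones at infinity fails without Euclidean volume growth: the tangent cones at infinity of a complete Ricci-flat $4$-manifold can form a circle. We give a short proof of his theorem, including the description of the scaling action. We encode each rescaling of the manifold by a probability measure on $[0,\infty]$, and show by folding paths into a half-space that weak convergence of the measures implies Gromov-Hausdorff convergence. The circle is then found by computing the limit of one Riemann sum.
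\end{abstract}

\section{Introduction}

Let $(X,g)$ be a complete Riemannian manifold with nonnegative Ricci curvature, and let $p\in X$. A tangent cone at infinity of $(X,g)$ is a pointed Gromov-Hausdorff limit of $(X,a_ig,p)$ for some sequence $a_i\to0$. Gromov's compactness theorem \cite{Gromov} provides such limits, but different sequences may give different ones. Colding and Minicozzi found conditions which rule this out.

\begin{thm}[\cite{CM}]\label{CMthm}
A complete Ricci-flat manifold with Euclidean volume growth has only one tangent cone at infinity, provided that some tangent cone at infinity has a smooth cross section.
\end{thm}

Nonnegative Ricci curvature cannot replace Ricci-flatness here, by examples of Perelman \cite{Perelman} and of Colding and Naber \cite{CN}; see \cite{DZ} for K\"ahler examples. For Ricci-flat $4$-manifolds with quadratic curvature decay, uniqueness is proved in a recent preprint of Li and Zhang \cite{LZ}. Hattori \cite{Hattori} showed that it fails for general Ricci-flat $4$-manifolds, and that the volume hypothesis of Theorem \ref{CMthm} cannot be dropped.

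To state his result, let $\cM$ be the space of pointed proper metric spaces up to pointed isometry. Its pointed Gromov-Hausdorff topology is metrizable. The group $\R^+=(0,\infty)$ acts on $\cM$; we write $a\cdot Z$ for $Z$ with its distance multiplied by $\sqrt a$. The tangent cones at infinity form an invariant subset $\cT(X,g)\subset\cM$.

Let $h_0$ be the Euclidean metric on $\R^3$, and put $h_1=|\zeta|^{-1}h_0$, $e=(1,0,0)$ and $\bl=\{te;\ t\ge0\}$. Fix any $\alpha>1$. For a Borel set $I\subset\R^+$ of positive measure, put
\[
\Phi_I(\zeta):=\int_I\frac{dx}{|\zeta-x^\alpha e|},
\]
and let $(\R^3,d_I)$ be the completion of $(\R^3\setminus\bl,\Phi_Ih_0)$. We write $d_0^\infty$ for $d_{\R^+}$.

\begin{thm}[{\cite[Theorem 1.2]{Hattori}}]\label{main}
There exists a complete Ricci-flat $4$-manifold $(X,g)$ with the following properties.
\begin{itemize}
\item[(1)] $\cT(X,g)$ is homeomorphic to $S^1$.
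\item[(2)] $(\R^3,d_0^\infty,0)$, $(\R^3,h_0,0)$ and $(\R^3,h_1,0)$ are three distinct points of $\cT(X,g)$, each fixed by $\R^+$.
\item[(3)] The action of $\R^+$ is free on the complement of these points.
\end{itemize}
\end{thm}

The purpose of this paper is to give a short proof of Theorem \ref{main}. The method also yields Hattori's second theorem.

\begin{thm}[{\cite[Theorem 1.3]{Hattori}}]\label{main2}
There exists a complete Ricci-flat $4$-manifold which has $(\R^3,d_I,0)$ as a tangent cone at infinity for every Borel set $I\subset\R^+$ of positive measure.
\end{thm}

The manifold we use for Theorem \ref{main} is Hattori's. It is one of the hyper-K\"ahler manifolds of Anderson, Kronheimer and LeBrun \cite{AKL}, which fiber in circles over $\R^3$. We also take three ideas from \cite{Hattori}: to pass to the base of the collapsing fibration, to exploit the symmetry and monotonicity of the potential around an axis, and to distinguish the limit spaces by their own tangent cones. No result of \cite{Hattori} is assumed. The proof is shortened in three places.

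First, distances are compared in \cite[Section 7]{Hattori} by rebuilding a path at each of its visits to a tube around the axis, under several quantitative hypotheses on the potentials. We apply the single map $\zeta\mapsto(\zeta_1,\zeta_2,|\zeta_3|+\varepsilon)$, which moves every path off the axis and does not increase its length in any of our metrics.

Second, the different ranges of scales are treated in \cite[Section 8]{Hattori} with separate normalizations and estimates. We always normalize the potential to be $1$ at $-e$. It then comes from a probability measure on $[0,\infty]$, and compactness replaces the estimates. This is the viewpoint of Azarin's limit sets of subharmonic functions \cite{Azarin}. The continuous dependence of the distance on the measure is an elementary analogue of Reshetnyak's convergence theorem for surfaces (see \cite{Fillastre}).

Third, the fixed points are told apart by their scalar curvature. We do not need, and do not reprove, Hattori's explicit error bounds or his further result that $(\R^3,d_0^\infty)$ is not polar.

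Section \ref{secAKL} recalls the theorem of \cite{AKL}, which is our only input beyond textbook material. Section \ref{secdist} contains the folding argument, and Section \ref{sectan} describes $\cT(X,g)$ in terms of measures. In Section \ref{secex} we compute two examples and prove Theorem \ref{main2}. Section \ref{secgeom} completes the proof of Theorem \ref{main}.

\section{Hyper-K\"ahler manifolds of type $A_\infty$}\label{secAKL}

Throughout the paper, $\Lambda\subset\R^+$ is an infinite set with $\sum_{\lambda\in\Lambda}(1+\lambda)^{-1}<\infty$. The set $\Lambda e\subset\R^3$ is closed and discrete, and
\[
\Phi(\zeta):=\sum_{\lambda\in\Lambda}\frac1{|\zeta-\lambda e|}
\]
is harmonic on its complement. The Gibbons-Hawking ansatz for $\Phi$ gives the following manifold; see also \cite{Goto}.

\begin{thm}[\cite{AKL}]\label{AKLthm}
There are a complete connected hyper-K\"ahler, hence Ricci-flat, $4$-manifold $(X,g_\Lambda)$ and a smooth surjection $\mu:X\to\R^3$ as follows. The fiber over each point of $\Lambda e$ is one point. On the complement $X^*$ of these points,
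\[
\mu:(X^*,g_\Lambda)\to(\R^3\setminus\Lambda e,\Phi h_0)
\]
is a principal circle bundle and a Riemannian submersion, and the fiber over $\zeta$ has length $4\pi\Phi(\zeta)^{-1/2}$.
\end{thm}

We fix a base point $p\in\mu^{-1}(0)$.

\section{Distance}\label{secdist}

Let $\cP$ be the space of Borel probability measures on the compact interval $[0,\infty]$. It is compact and metrizable in the weak topology. For $m\in\cP$ define $V_m:\R^3\to(0,\infty]$ by
\[
V_m(\zeta):=\int_{[0,\infty]}\frac{1+t}{|\zeta-te|}\,dm(t),
\]
where the integrand is $1$ at $t=\infty$. Then $V_m(-e)=1$, and the Dirac measures at the endpoints give $V_{\delta_0}=1/|\zeta|$ and $V_{\delta_\infty}=1$.

The integrand is continuous on $[0,\infty]\times(\R^3\setminus\bl)$ and harmonic in $\zeta$. Hence $V_m$ is harmonic on $\R^3\setminus\bl$, and $m_i\to m$ implies $V_{m_i}\to V_m$ uniformly on compact subsets of $\R^3\setminus\bl$. From $|\zeta-te|\le(1+t)(1+|\zeta|)$ and $1+t\le|\zeta-te|+1+|\zeta|$ we get
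\begin{equation}\label{bounds}
\frac1{1+|\zeta|}\le V_m(\zeta)\le1+\frac{1+|\zeta|}{|\zeta_3|}\le\frac{1+2|\zeta|}{|\zeta_3|}.
\end{equation}

For a Lipschitz path $\gamma$ in $\R^3$ put $L_m(\gamma):=\int_\gamma\sqrt{V_m}\,ds$, where $ds$ is Euclidean arc length. Let $d_m(x,y)$ be the infimum of $L_m$ over such paths from $x$ to $y$. By \eqref{bounds}, $d_m$ dominates the distance of the continuous metric $(1+|\zeta|)^{-1}h_0$. In particular,
\begin{equation}\label{lower}
d_m(x,y)\ge2\Big|\sqrt{1+|x|}-\sqrt{1+|y|}\Big|.
\end{equation}

The rotations about the axis $\R e$ preserve every $V_m$, and any two points can be rotated simultaneously into $\{\zeta_3\ge0\}$. So in estimating the distances between $x$ and $y$ we may always assume that $x_3,y_3\ge0$. Put
\[
\B(R):=\{\zeta\in\R^3;\ |\zeta|\le R\},\qquad
F_\varepsilon(\zeta):=(\zeta_1,\zeta_2,|\zeta_3|+\varepsilon).
\]

\begin{lem}\label{fold}
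Let $m\in\cP$, $R\ge1$ and $0<\varepsilon\le2R$. Let $\gamma$ be a path joining $x,y\in\B(R)$, where $x_3,y_3\ge0$. Join $x$ to $y$ by the path $\gamma_\varepsilon$ made of $F_\varepsilon\circ\gamma$ and the segments $[x,F_\varepsilon(x)]$ and $[F_\varepsilon(y),y]$. Then
\[
L_m(F_\varepsilon\circ\gamma)\le L_m(\gamma),\qquad
L_m(\gamma_\varepsilon)\le L_m(F_\varepsilon\circ\gamma)+12\sqrt{R\varepsilon}.
\]
\end{lem}

\begin{proof}
The map $F_\varepsilon$ is $1$-Lipschitz for $h_0$, and $|F_\varepsilon(\zeta)-te|\ge|\zeta-te|$ gives $V_m\circ F_\varepsilon\le V_m$. This proves the first inequality. The two segments lie in $\B(3R)$, where $V_m\le9R/|\zeta_3|$ by \eqref{bounds}. So each has length at most $\int_0^\varepsilon\sqrt{9R/s}\,ds=6\sqrt{R\varepsilon}$.
\end{proof}

Take for $\gamma$ the segment from $x$ to $y$, and $\varepsilon=|x-y|$. Then $F_\varepsilon\circ\gamma$ is a segment of Euclidean length $\varepsilon$ on which $V_m\le9R/\varepsilon$. Therefore
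\begin{equation}\label{upper}
d_m(x,y)\le15\sqrt{R|x-y|}\qquad(x,y\in\B(R),\ R\ge1).
\end{equation}
Together with the lower bounds, this shows that $d_m$ is a proper metric which induces the usual topology of $\R^3$. We put
\[
Y(m):=(\R^3,d_m,0)\in\cM.
\]

\begin{rem}\label{completion}
Suppose that $V_m$ is smooth outside a closed set $\Sigma\subset\bl$. The path $\gamma_\varepsilon$ meets the axis at most at its endpoints. Letting $\varepsilon\to0$ in Lemma \ref{fold}, we see that $d_m$ restricts to the Riemannian distance of $(\R^3\setminus\Sigma,V_mh_0)$. Thus $(\R^3,d_m)$ is the completion of this manifold. In particular, $Y(\delta_\infty)=(\R^3,h_0,0)$ and $Y(\delta_0)=(\R^3,h_1,0)$.
\end{rem}

\begin{prop}\label{cont}
If $m_i\to m$ in $\cP$, then $d_{m_i}\to d_m$ uniformly on $\B(R)\times\B(R)$ for every $R\ge1$.
\end{prop}

\begin{proof}
Let $x,y\in\B(R)$ with $x_3,y_3\ge0$, and let $m'\in\cP$. By \eqref{upper}, $d_{m'}(x,y)$ is the infimum over the paths $\gamma$ with $L_{m'}(\gamma)\le22R$. By \eqref{lower}, these paths lie in a ball $\B(R')$ depending only on $R$. For $0<\varepsilon\le1$, the paths $F_\varepsilon\circ\gamma$ then lie in the compact set $Q:=F_\varepsilon(\B(R'))$, which misses $\bl$. If $m''\in\cP$ satisfies $V_{m''}\le(1+\varepsilon)^2V_{m'}$ on $Q$, then Lemma \ref{fold} gives
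\[
d_{m''}(x,y)\le(1+\varepsilon)L_{m'}(F_\varepsilon\circ\gamma)+12\sqrt{R\varepsilon}
\le L_{m'}(\gamma)+22R\varepsilon+12\sqrt{R\varepsilon}.
\]
Since $V_{m_i}/V_m\to1$ uniformly on $Q$, this applies for large $i$ to both $(m',m'')=(m,m_i)$ and $(m_i,m)$. Taking the infimum over $\gamma$, we obtain $|d_{m_i}-d_m|\le22R\varepsilon+12\sqrt{R\varepsilon}$ on $\B(R)\times\B(R)$.
\end{proof}

\section{Tangent cones at infinity}\label{sectan}

\begin{lem}\label{GH}
Let $m_i\to m$ in $\cP$ and $\varepsilon_i\to0$. Let $(Z_i,p_i)$ be pointed metric spaces with surjections $f_i:Z_i\to\R^3$ such that $f_i(p_i)=0$ and
\[
0\le d_{Z_i}(x,y)-d_{m_i}(f_i(x),f_i(y))\le\varepsilon_i\sqrt{1+|f_i(y)|}
\qquad(x,y\in Z_i).
\]
Then $(Z_i,p_i)\to Y(m)$. In particular, $Y:\cP\to\cM$ is continuous.
\end{lem}

\begin{proof}
Fix $\rho>0$. By \eqref{lower}, one ball $\B(R)$ contains $B_{d_m}(0,\rho)$ and all the sets $f_i(B(p_i,\rho))$. By Proposition \ref{cont},
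\[
\eta_i:=\sup_{x,y\in f_i^{-1}(\B(R))}\big|d_{Z_i}(x,y)-d_m(f_i(x),f_i(y))\big|\longrightarrow0.
\]
As $f_i$ is surjective, $f_i(B(p_i,\rho))$ contains $B_{d_m}(0,\rho-\eta_i)$. This verifies the definition of pointed Gromov-Hausdorff convergence \cite[Section 8.1]{BBI}. For the last assertion take $Z_i=Y(m_i)$ and $f_i=\mathrm{id}$.
\end{proof}

For a countable set $A\subset\R^+$ put $\nu_A:=\sum_{t\in A}(1+t)^{-1}\delta_t$, and denote its total mass by $|\nu_A|$. For $r>0$ define
\[
N(r):=|\nu_{\Lambda/r}|=\sum_{\lambda\in\Lambda}\frac r{r+\lambda},\qquad
m_r:=\frac{\nu_{\Lambda/r}}{N(r)}\in\cP.
\]
Let $\Omega(\Lambda)\subset\cP$ be the set of all limits of sequences $m_{r_i}$ with $r_i\to\infty$. It is closed.

\begin{thm}\label{key}
$\cT(X,g_\Lambda)=Y(\Omega(\Lambda))$.
\end{thm}

\begin{proof}
The function $N$ is continuous and increasing, and $N(r)\to\infty$ as $r\to\infty$ because $\Lambda$ is infinite. So $a(r):=1/(rN(r))$ is a decreasing homeomorphism of $\R^+$. By the definitions,
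\[
V_{m_r}(\zeta)=\frac{r\,\Phi(r\zeta)}{N(r)}=a(r)r^2\Phi(r\zeta).
\]
Hence, by Theorem \ref{AKLthm}, $f_r:=\mu/r$ is a Riemannian submersion from $(X^*,a(r)g_\Lambda)$ to $(\R^3\setminus r^{-1}\Lambda e,V_{m_r}h_0)$. Its fiber over $\zeta$ is a circle of length
\[
\frac{4\pi}{N(r)\sqrt{V_{m_r}(\zeta)}}\le\frac{4\pi}{N(r)}\sqrt{1+|\zeta|}.
\]
We claim that for all $x,y\in X$,
\[
0\le d_{a(r)g_\Lambda}(x,y)-d_{m_r}(f_r(x),f_r(y))\le\frac{2\pi}{N(r)}\sqrt{1+|f_r(y)|}.
\]
By continuity we may assume that $x,y\in X^*$. The first distance can be computed with paths in $X^*$, since $X\setminus X^*$ is discrete, and the second with paths in $f_r(X^*)$, by Remark \ref{completion}. Projecting a path gives the left inequality. Lifting a path horizontally from $x$, and then moving along the fiber to $y$, gives the right one.

By Lemma \ref{GH}, $(X,a(r_i)g_\Lambda,p)\to Y(m)$ whenever $r_i\to\infty$ and $m_{r_i}\to m$. Every sequence $a_i\to0$ has the form $a(r_i)$ with $r_i\to\infty$, and a subsequence of $m_{r_i}$ converges because $\cP$ is compact. This proves both inclusions.
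\end{proof}

\section{Examples}\label{secex}

For a Borel set $I\subset\R^+$ of positive measure, define $\sigma_I\in\cP$ by
\[
\int\varphi\,d\sigma_I:=\frac1{\Phi_I(-e)}\int_I\frac{\varphi(x^\alpha)}{1+x^\alpha}\,dx
\qquad(\varphi\in C[0,\infty]).
\]
Then $V_{\sigma_I}=\Phi_I/\Phi_I(-e)$, so $Y(\sigma_I)$ is a rescaling of $(\R^3,d_I,0)$. We also put
\[
\sigma:=\sigma_{\R^+},\qquad
\tau_\theta:=\theta\delta_0+(1-\theta)\delta_\infty\quad(0\le\theta\le1).
\]

\subsection{Example (1)}\label{secex1}

Consider the three continuous curves $\R^+\to\cP$ given by
\[
u_1(r):=\sigma_{(0,r^{-1/\alpha})},\qquad
u_2(r):=\tau_{1/(1+r)},\qquad
u_3(r):=\sigma_{(r^{-1/\alpha},\infty)}.
\]
As $r$ runs from $0$ to $\infty$, they join up to form a loop
\begin{equation}\label{loop}
\sigma\xrightarrow{\ u_1\ }\delta_0\xrightarrow{\ u_2\ }\delta_\infty\xrightarrow{\ u_3\ }\sigma.
\end{equation}
Let $\cC\subset\cP$ be the image of this loop.

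Following \cite{Hattori}, take integers $0<K_0<K_1<\cdots$ with $K_{n+1}/K_n\to\infty$, for instance $K_n=(n+1)!$, and put
\[
E:=\bigcup_{n\ge0}[K_{2n},K_{2n+1}),\qquad
\Lambda:=\{k^\alpha;\ k\in E\cap\Z\}.
\]
Since $\alpha>1$, the set $\Lambda$ satisfies the condition of Section \ref{secAKL}.

\begin{prop}\label{circle}
$\Omega(\Lambda)=\cC$.
\end{prop}

\begin{proof}
Let $r_i=s_i^\alpha\to\infty$, and choose $n_i$ minimizing $|\log(K_{n_i}/s_i)|$. Then $K_{n_i-1}/s_i\to0$ and $K_{n_i+1}/s_i\to\infty$. After passing to a subsequence, all $n_i$ have the same parity and $K_{n_i}/s_i\to b\in[0,\infty]$. Put $I=(0,b)$ if the $n_i$ are odd, and $I=(b,\infty)$ if they are even; $I$ may be empty. On each compact subset of $\R^+\setminus\{b\}$, the set $E/s_i$ agrees with $I$ for large $i$.

If $I$ is empty, then $m_{r_i}$ eventually vanishes on each compact subset of $\R^+$, so every limit point of $m_{r_i}$ is some $\tau_\theta$. Suppose that $I$ is not empty. For $\varphi\in C[0,\infty]$ and $\psi(x):=\varphi(x^\alpha)/(1+x^\alpha)$, we have
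\[
\frac{N(r_i)}{s_i}\int\varphi\,dm_{r_i}
=\frac1{s_i}\sum_{k\in E\cap\Z}\psi\Big(\frac k{s_i}\Big)
=\int_{E/s_i}\psi\Big(\frac{\lfloor s_ix\rfloor}{s_i}\Big)dx
\longrightarrow\int_I\psi\,dx,
\]
because for $s_i\ge1$ the integrands are dominated by a fixed multiple of $(1+x^\alpha)^{-1}$. Dividing by the same formula for $\varphi=1$ gives $m_{r_i}\to\sigma_I$. We conclude that $\Omega(\Lambda)\subset\cC$. For $b\in\R^+$, the choices $s_i=K_{2i-1}/b$ and $s_i=K_{2i}/b$ give the limits $\sigma_{(0,b)}$ and $\sigma_{(b,\infty)}$.

As $\Omega(\Lambda)$ is closed, it remains to obtain $\tau_\theta$ for $0<\theta<1$. Put $w(r):=m_r([0,1))$. No measure in $\cC$ has an atom at $1$, so $m_{r_i}\to m\in\cC$ implies $w(r_i)\to m([0,1))$. For $r$ in the gap $[K_{2i-1}^\alpha,K_{2i}^\alpha]$, the set $\{\lambda\in\Lambda;\ \lambda<r\}$ is constant, so $w$ is continuous on this gap. By the case $b=1$ above,
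\[
w(K_{2i-1}^\alpha)\to1,\qquad w(K_{2i}^\alpha)\to0.
\]
Hence for large $i$ there is $r_i=s_i^\alpha$ in the interior of the gap with $w(r_i)=\theta$. Pass to a subsequence as above, along which also $m_{r_i}\to m$. Then $m([0,1))=\theta$. Since $1\notin E/s_i$, the interval $I$ does not contain $1$. If it were nonempty, $m=\sigma_I$ would give mass $0$ or $1$ to $[0,1)$. So $I$ is empty, and $m=\tau_\theta$.
\end{proof}

\subsection{Example (2)}\label{secex2}

This subsection is not needed for Theorem \ref{main}. We place a dense family of models at widely separated scales, as in O'Neil's construction of a measure with many tangent measures \cite{ONeil}.

\begin{proof}[Proof of Theorem \ref{main2}]
By Theorem \ref{key} and the invariance of $\cT(X,g_\Lambda)$ under rescaling, it suffices to find $\Lambda$ with $\Omega(\Lambda)=\cP$.

Every $m\in\cP$ can be approximated by measures $\nu_A/|\nu_A|$ with $A$ finite and $|\nu_A|$ arbitrarily large. Indeed, we may assume that $m$ is a finite sum $\sum_jc_j\delta_{t_j}$ with distinct $t_j\in\R^+$. If $A$ consists of $\lfloor Mc_j(1+t_j)\rfloor$ points within $1/M$ of each $t_j$, then $\nu_A/M\to m$ as $M\to\infty$. We can therefore choose finite sets $A_1,A_2,\ldots$ inductively so that every element of $\cP$ is a limit point of $\nu_{A_n}/|\nu_{A_n}|$, and
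\[
|\nu_{A_n}|\ge n\Big(1+\sum_{j<n}\#A_j\Big).
\]
Put $r_0=1$. Choose $r_n\ge r_{n-1}+1$ so large that $r_nA_n$ is disjoint from the preceding sets $r_jA_j$ and $\sum_{\lambda\in r_nA_n}r_{n-1}/\lambda\le2^{-n}$. Then $\Lambda:=\bigcup_nr_nA_n$ satisfies the condition of Section \ref{secAKL}. The measure $\nu_{\Lambda/r_n}-\nu_{A_n}$ is positive, with mass at most
\[
\sum_{j<n}\#A_j+\sum_{j>n}2^{-j}\le\frac{|\nu_{A_n}|}n.
\]
Thus $m_{r_n}$ has the same limit points as $\nu_{A_n}/|\nu_{A_n}|$.
\end{proof}

\begin{rem}
The full set of tangent cones in Theorem \ref{main2} is left undetermined in \cite{Hattori}. Taking for $I$ finite unions of short intervals shows that the measures $\sigma_I$ are dense in $\cP$. By Theorem \ref{key}, $\cT(X,g_\Lambda)$ is a compact subset of $Y(\cP)$. So $\cT(X,g_\Lambda)=Y(\cP)$ for every $\Lambda\subset\R^+$ for which the conclusion of Theorem \ref{main2} holds.
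\end{rem}

\section{On the geometry of the limit spaces}\label{secgeom}

It remains to distinguish the spaces along the loop \eqref{loop}. We use the theorem of Myers and Steenrod \cite{MS}: a distance-preserving bijection between connected Riemannian manifolds is a smooth Riemannian isometry.

\begin{prop}\label{vertices}
$Y(\sigma)$, $Y(\delta_0)$ and $Y(\delta_\infty)$ are distinct points of $\cM$.
\end{prop}

\begin{proof}
For a positive harmonic function $V$ on an open subset of $\R^3$, the scalar curvature of $Vh_0$ is
\[
-8V^{-5/4}\Delta V^{1/4}=6\,|\nabla V^{-1/2}|^2,
\]
where $\Delta$, $\nabla$ and the norm are Euclidean. This equals $0$ for $h_0$ and $3/(2|\zeta|)$ for $h_1$.

Let $\iota$ be a pointed isometry from some $Y(m)$ to $Y(\delta_0)$ or $Y(\delta_\infty)$. It maps $\R^3\setminus\bl$ homeomorphically onto an open subset of $\R^3\setminus\{0\}$, preserving the lengths of curves and hence the intrinsic distances. By the Myers-Steenrod theorem it preserves the scalar curvature there. This shows that $Y(\delta_0)\ne Y(\delta_\infty)$. Since $\iota(e)\ne0$, it also shows that $|\nabla V_m^{-1/2}|$ is bounded on $U\setminus\bl$ for some neighborhood $U$ of $e$.

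This is impossible for $m=\sigma$. Indeed, $f(s):=V_\sigma(1,0,s)^{-1/2}$ tends to $0$ as $s\downarrow0$, by monotone convergence and $\int_0^\infty|1-x^\alpha|^{-1}dx=\infty$. But $f(s)\ge\sqrt s/2$ for $0<s\le1$ by \eqref{bounds}, so $f'$ is unbounded near $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Lambda$ be as in Section \ref{secex1}. Theorem \ref{key} and Proposition \ref{circle} give $\cT(X,g_\Lambda)=Y(\cC)$.

We first identify the action. Let $u:\R^+\to\cP$ be one of $u_1,u_2,u_3$, or a constant curve with value $\sigma$, $\delta_0$ or $\delta_\infty$. Put $V:=V_{u(1)}$. The formulas
\[
\Phi_I(r\zeta)=r^{\frac1\alpha-1}\Phi_{r^{-1/\alpha}I}(\zeta),\qquad
V_{\tau_\theta}(\zeta)=\frac\theta{|\zeta|}+1-\theta
\]
show that $V_{u(r)}(\zeta)=V(r\zeta)/V(-re)$ in all six cases. The dilation $\zeta\mapsto r\zeta$ therefore gives
\[
Y(u(r))=c(r)\cdot Y(u(1)),\qquad c(r):=\frac1{r^2V(-re)}.
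\]
The function $rV(-re)$ is an average of the functions $r(1+t)/(r+t)$, read as $r$ for $t=\infty$. It is positive, continuous and nondecreasing, so $c$ is a decreasing homeomorphism of $\R^+$. Hence the image of each $Y\circ u$ is a full $\R^+$-orbit. In particular, the three spaces of Proposition \ref{vertices} are fixed, and $Y(\sigma)$ equals its rescaling $(\R^3,d_0^\infty,0)$. This proves (2).

To each $Z\in Y(\cC)$ attach the ordered pair
\[
\Big(\lim_{a\to\infty}a\cdot Z,\ \lim_{a\to0}a\cdot Z\Big).
\]
At a fixed point $Z$ it is $(Z,Z)$. By \eqref{loop} and the continuity of $Y$, along $Y\circ u_1$, $Y\circ u_2$ and $Y\circ u_3$ it is
\[
(Y(\sigma),Y(\delta_0)),\qquad(Y(\delta_0),Y(\delta_\infty)),\qquad(Y(\delta_\infty),Y(\sigma)),
\]
respectively. These six pairs are distinct by Proposition \ref{vertices}, so the six orbits are disjoint. If $a\cdot Z=Z$ for some $a\ne1$, then $a^n\cdot Z=Z$ for all $n\in\Z$, and the two entries of the pair of $Z$ coincide. So the action is free on the three orbits $Y(u_j(\R^+))$, which proves (3).

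Since $c$ is injective, it follows that each $Y\circ u_j$ is injective. The loop \eqref{loop} followed by $Y$ is thus a continuous bijection from $S^1$ onto the Hausdorff space $\cT(X,g_\Lambda)$. It is a homeomorphism, which proves (1).
\end{proof}

\end{document}
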